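\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\def\cM{\mathcal M}
\def\AD{\operatorname{AD}}
\def\GK{\operatorname{GK}}
\def\Aut{\operatorname{Aut}}

\begin{document}

\begin{center}
\textbf{Atomic divisors and recognizable groups\\ with many simple factors in the socle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} A finite group is recognizable if it is determined up to isomorphism by the set of its element orders. We prove that there are nonabelian simple groups $L$, among them the Monster and all alternating groups of large degree, such that $L^k$ is the socle of a recognizable group for arbitrarily large $k$. This answers Problem 20.58(b) of the Kourovka Notebook. Our groups are wreath products of $L$ with Frobenius groups of prime degree. We show that a single atomic divisor controls the solvable radical of every group with the same element orders as such a product.

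\section*{Introduction}

All groups in this paper are finite. The \emph{spectrum} $\omega(G)$ of a group $G$ is the set of its element orders, and $\mu(G)$ consists of the members of $\omega(G)$ that are maximal under divisibility. Groups with equal spectra are \emph{isospectral}. A group $G$ is \emph{recognizable} if every group isospectral to $G$ is isomorphic to $G$.

A group with nontrivial solvable radical is isospectral to infinitely many groups \cite{MS}. So the socle of a recognizable group is a direct product of nonabelian simple groups. For simple groups the recognition problem has recently been completed \cite{GSV}; see \cite{Survey} for its history. Far fewer recognizable groups with nonsimple socle are known. They include $Sz(2^7)^2$ \cite{Maz}, $J_4^2$ \cite{GM}, and $L_{2^l}(2)^3$ for $l\geqslant6$ \cite{Gor}. Yang, Gorshkov, Staroletov and Vasil'ev \cite{YGSV} proved that $L_m(2)^k$ is recognizable whenever $m$ is a power of $2$ and $m\geqslant56k^2$. This answered part (a) of Problem 20.58 in \cite{Kou}.

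In these examples the number of factors is bounded in terms of the simple group $L$. For direct powers this is unavoidable, because $L^k$ and $L^{k+1}$ are isospectral once $k$ reaches the number of primes dividing $|L|$. Part (b) of the problem asks whether there is a \emph{fixed} nonabelian simple group $L$ such that $L^k$ is the socle of a recognizable group for arbitrarily large $k$. To our knowledge, this part has remained open. We give an affirmative answer.

For a prime $p\equiv3\pmod4$, let $F_p$ be the group of permutations $z\mapsto a^2z+b$, $a\neq0$, of the field of order $p$. The permutation wreath product $L\wr F_p$ has socle $L^p$. Densities of sets of primes are taken relative to the set of all primes.\begin{theorem}\label{t:main}
There is an integer $m_0$ with the following property. Let $L$ be the Monster, a group $E_8(s)$ with $s$ prime, a group $L_{2^l}(2)$ with $l\geqslant6$, an alternating group $A_m$ with $m\geqslant m_0$, or a symplectic group $S_{2m}(q)$ with $q$ even and $m\geqslant m_0$. Then $L\wr F_p$ is recognizable for all $p$ in a set of primes of positive lower density.
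\end{theorem}

We deduce this from a structure theorem, which is stated in terms of the \emph{atomic divisors} of Buturlakin and Vasil'ev \cite{BV}. Let $\cM$ be a finite set of positive integers and $\varnothing\neq\mathcal S\subseteq\cM$. Denote by $v_\cM(\mathcal S)$ the largest integer that divides all members of $\mathcal S$ and is coprime to all other members of $\cM$. The numbers $v_\cM(\mathcal S)>1$ are the atomic divisors of $\cM$. The atomic divisors of $\mu(L)$ are the vertices of a graph $\AD(L)$, in which two of them are adjacent when their product lies in $\omega(L)$. Let $t(L)$ be the largest size of a coclique in this graph, and put
$$v(L)=v_\cM(\cM),\quad\text{where }\cM=\mu(L^3).$$

\begin{theorem}\label{t:structure}
Let $L$ be a recognizable nonabelian simple group with $t(L)\geqslant11$. For all $p$ in a set of primes of positive lower density, the group $G=L\wr F_p$ has the following properties.

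$(1)$ If $H$ is isospectral to $G$, then the solvable radical $N$ of $H$ is nilpotent, every prime divisor of $|N|$ divides $v(L)$, and the socle of $H/N$ is isomorphic to $L^p$.

$(2)$ For every prime divisor $\ell$ of $v(L)$, there are infinitely many groups isospectral to $G$ whose solvable radical is an $\ell$-group.

$(3)$ The group $G$ is recognizable provided that
\begin{equation}\tag{$*$}
v(L)=1\quad\text{and}\quad\omega(Y)\neq\omega(L^3)\ \text{ whenever }\ L^3<Y\leqslant(\Aut L)^3.
\end{equation}
\end{theorem}

In particular, $G$ is isospectral to only finitely many groups if and only if $v(L)=1$. The group $L$ has to be recognizable in (3), since $\omega(M)=\omega(L)$ implies $\omega(M\wr F_p)=\omega(G)$. Our method yields prime values of $k$ only, and we do not decide whether all large $k$ occur.

In \cite{BV}, atomic divisors serve to identify a simple group from its spectrum in polynomial time. Here $v(L)$, which is the greatest common divisor of the members of $\mu(L^3)$, shows which primes can enter a solvable radical without changing the spectrum. The cube of $L$ appears because an element of order $(p-1)/2$ in $F_p$ has three cycles.

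The construction itself goes back to Mazurov \cite{Maz}, who studied $Sz(2^7)\wr F_{23}$. In that case $(p-1)/2$ is prime, and it is not known whether this happens for infinitely many $p$. When $(p-1)/2$ is composite, each of its prime divisors multiplied by the exponent of $L$ is an element order of $G$, so no single one of them carries any information about $L$. We deal with this by passing to a solvable subgroup with the Frattini argument, as is customary in the subject (cf.\ \cite{Vas}), and applying a theorem of Keller \cite{Kel}.

Section~1 collects auxiliary results. In Section~2 we verify $(*)$ for several families of simple groups. The primes $p$ are chosen in Section~3. Section~4 describes the groups isospectral to $L\wr F_p$, and Section~5 completes the proofs of both theorems.

\section{Preliminaries}

We write $\pi(n)$ and $\pi(G)$ for the sets of prime divisors of $n$ and $|G|$, and $[n_1,\dots,n_s]$ for a least common multiple. The prime graph $\GK(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are adjacent in it if $rs\in\omega(G)$.

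\begin{lemma}[{\cite[Lemmas 2.2, 3.1, 3.4]{BV}}]\label{l:atoms}
Let $L$ be a group.

$(1)$ The vertices of $\AD(L)$ are pairwise coprime, and every prime in $\pi(L)$ divides one of them.

$(2)$ A set of primes is a coclique of $\GK(L)$ if and only if these primes divide distinct vertices of $\AD(L)$ that form a coclique.

$(3)$ Let $L$ be a simple classical group, and let $k$ be its dimension if $L$ is linear or unitary and its Lie rank otherwise. If $k\geqslant12$, then $\AD(L)$ has at least $k-1$ vertices.
\end{lemma}

The next lemma lists standard facts on coprime action; see \cite[Chapters 3, 4, 6]{IsaG}. We often use it without comment, as we do the theorems of Hall and Schur--Zassenhaus.

\begin{lemma}\label{l:coprime}
Let a group $A$ act on a group $K$, where $(|A|,|K|)=1$.

$(1)$ Every $A$-invariant $\ell$-subgroup of $K$ lies in an $A$-invariant Sylow $\ell$-subgroup. Every $A$-invariant Sylow $\ell$-subgroup meets $C_K(A)$ in a Sylow $\ell$-subgroup of $C_K(A)$.

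$(2)$ If $N$ is an $A$-invariant normal subgroup of $K$, then $C_{K/N}(A)=C_K(A)N/N$.

$(3)$ If $A$ is abelian and noncyclic and $K\neq1$, then $C_K(a)\neq1$ for some $1\neq a\in A$.

$(4)$ \emph{(Thompson)} If $|A|$ is prime and $C_K(A)=1$, then $K$ is nilpotent.
\end{lemma}

\begin{lemma}\label{l:frob}
Let a Frobenius group $D$ with kernel $P$ and complement $C$ act on a group $Q$, and let $[Q,P]\neq1$. Suppose that $Q$ is elementary abelian of order coprime to $|P|$, or that $(|Q|,|D|)=1$. Then $C_Q(C)\neq1$.
\end{lemma}

\begin{proof}
In the first case apply \cite[Theorem 15.16]{IsaC} to $[Q,P]$. In the second case $P$ acts nontrivially on some $D$-invariant Sylow subgroup of $Q$, and hence on its Frattini quotient. Now use the first case and Lemma~\ref{l:coprime}(2).
\end{proof}

\begin{lemma}[{\cite[(36.2)]{Asch}, \cite{HH}}]\label{l:HH}
Let $r$ be an odd prime that is not a Fermat prime.

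$(1)$ Let $\ell,r,s$ be distinct primes, and let a group $R$ of order $r$ act nontrivially on an $s$-group $Q$. If $QR$ acts faithfully on a vector space over the field of order $\ell$, then $R$ fixes a nonzero vector.

$(2)$ Let $H$ be an $r$-solvable group whose Sylow $r$-subgroups have exponent $r$. Then $H/O_{r',r}(H)$ is an $r'$-group, and it acts faithfully on the Frattini quotient of $O_{r',r}(H)/O_{r'}(H)$.
\end{lemma}

\begin{lemma}[\cite{Kel}]\label{l:Keller}
If the order of a solvable group is divisible by at least nine primes, then the order of some element is divisible by at least four primes.
\end{lemma}

\begin{lemma}\label{l:partitions}
Let $m$ be sufficiently large, let $m_1,m_2,m_3\in\{m,m-2\}$, and let $\ell$ be any prime. Then there are pairwise disjoint sets $I_1,I_2,I_3$ of primes greater than $m^{2/3}$ and different from $\ell$ such that the sum of $I_i$ is $m_i$, and no other subset of $I_1\cup I_2\cup I_3$ has its sum between $m-6$ and $m$ inclusive.
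\end{lemma}

\begin{proof}
Put $c=3$ for odd $m$ and $c=4$ for even $m$. By Vinogradov's theorem \cite[Chapter 19]{IK}, the number of ordered representations of $m_i$ as a sum of $c$ primes is at least a constant times $m^{c-1}/\log^cm$. Choose one representation for each $i$, uniformly and independently.

Only $O(m^{c-2})$ representations satisfy a given further linear equation that does not follow from the defining one. So each of the following events has probability $O(m^{-1}\log^4m)$: two summands are equal; a summand equals $\ell$; a set of summands that meets some representation in a nonempty proper part has its sum between $m-6$ and $m$. The probability that some summand is at most $m^{2/3}$ is $O(m^{-1/3}\log^4m)$. Hence some choice avoids all these events.
\end{proof}

\section{The atomic divisor of the cube}

In this section $L$ is a nonabelian simple group. The members of $\omega(L^3)$ are the numbers $[w_1,w_2,w_3]$ with $w_i\in\omega(L)$.

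\begin{lemma}\label{l:v}
A prime $\ell$ is coprime to $v(L)$ if and only if there is $w\in\omega(L^3)$ such that $\ell\nmid w$ and $\ell w\notin\omega(L^3)$. In particular, $v(L)=1$ if every vertex of $\AD(L)$ lies in a coclique of size $4$.
\end{lemma}

\begin{proof}
If $\ell\nmid v(L)$, take for $w$ a member of $\mu(L^3)$ coprime to $\ell$. Conversely, given $w$, every member of $\mu(L^3)$ divisible by $w$ is coprime to $\ell$. For the last claim, let $\ell\in\pi(L)$. By Lemma~\ref{l:atoms} there is a coclique $\{\ell,\ell_1,\ell_2,\ell_3\}$ in $\GK(L)$, and we take $w=\ell_1\ell_2\ell_3$.
\end{proof}

\begin{lemma}\label{l:alt}
If $m$ is sufficiently large, then $L=A_m$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Given a prime $\ell$, apply Lemma~\ref{l:partitions} with $m_1=m_2=m_3=m$, and let $w$ be the product of the primes obtained. Then $w\in\omega(L^3)$. An element of order $\ell w$ would move at least $3m+\ell$ points. So $v(L)=1$.

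Let $L^3<Y\leqslant S_m^3$, and take an element of $Y\setminus L^3$. Put $m_i=m-2$ if its $i$-th coordinate is an odd permutation, and $m_i=m$ otherwise. Define $I_1,I_2,I_3$ and $w$ as before, with $\ell=2$. In the $i$-th coordinate take disjoint cycles whose lengths are the members of $I_i$, together with a transposition if $m_i=m-2$. This gives an element of $Y$ of order $2w$.

Suppose that $L^3$ has an element of order $2w$. Assign each prime divisor of $w$ to a coordinate whose order it divides. The three resulting sums are at most $m$, and their total is at least $3m-6$. Hence the three sets of primes are $I_1,I_2,I_3$, and each sum is at least $m-2$. Some coordinate has even order, so it has at least two cycles of even length. It then moves at least $(m-2)+4$ points, a contradiction.
\end{proof}

\begin{lemma}\label{l:symp}
If $m$ is sufficiently large, then $L=S_{2m}(q)$ satisfies $(*)$ for every even $q$.
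\end{lemma}

\begin{proof}
By \cite[Corollary 3]{But}, every member of $\omega(L)$ divides a number
\begin{equation}\label{eq:sp}
2^b[q^{c_1}\pm1,\dots,q^{c_s}\pm1],
\end{equation}
where $\sum c_i\leqslant m$, with strict inequality if $b>0$. Conversely, all such numbers with $b=0$ and $\sum c_i=m$ lie in $\omega(L)$.

Let $\ell$ be a prime, and let $q_0$ be an integer with $q=q_0$ or $q=q_0^\ell$. We construct $w\in\omega(S_{2m}(q_0)^3)$ such that $\ell\nmid w$ and $\ell w\notin\omega(L^3)$. Apply Lemma~\ref{l:partitions} with all $m_i=m$, and put $I=I_1\cup I_2\cup I_3$. For $a\in I$ choose $\varepsilon_a=\pm1$ so that $\ell\nmid q_0^a-\varepsilon_a$. By Zsigmondy's theorem there is a prime $r_a$ modulo which $\varepsilon_aq_0$ has order $a$. Put $w=\prod_{a\in I}r_a$. Then $w\in\omega(S_{2m}(q_0)^3)$ and $\ell\nmid w$.

Suppose that $\ell w$ divides the least common multiple of three numbers (\ref{eq:sp}). Since $a\neq\ell$, the prime $r_a$ divides $q^c\pm1$ only if $a\mid c$. The product of two members of $I$ exceeds $m$, so different primes $r_a$ divide different terms. The sum of $I$ is $3m$. Therefore $b=0$ in all three numbers, and their terms are exactly one term $q^a\pm1$ divisible by $r_a$ for each $a\in I$. So $\ell$ is odd, and this term is $q^a-\varepsilon_a$. But $q^a-\varepsilon_a\equiv q_0^a-\varepsilon_a\not\equiv0\pmod\ell$, a contradiction.

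The case $q_0=q$ gives $v(L)=1$. Now let $L^3<Y\leqslant(\Aut L)^3$. The group $\Aut L$ is a split extension of $L$ by the cyclic group of field automorphisms. Hence $Y$ contains a triple of field automorphisms of some prime order $\ell$. This triple centralizes $S_{2m}(q_0)^3$, where $q=q_0^\ell$. So $\ell w\in\omega(Y)\setminus\omega(L^3)$.
\end{proof}

\noindent\textbf{Remark.} If at most two members of $\mu(L)$ are coprime to $\ell\in\pi(L)$, then $\ell$ divides $v(L)$. By \cite[Corollary 2]{But}, this happens for $\ell=2$ and $L=S_{2m}(q)$ with $q$ odd.

\section{Admissible primes}

\begin{lemma}\label{l:count}
The number of nonabelian simple groups of exponent at most $X$ is $O(X^{1/3}\log X)$.
\end{lemma}

\begin{proof}
We use the classification of finite simple groups. If $A_m$ has exponent at most $X$, then $m=O(\log X)$ by Chebyshev's estimate. Let $S$ be a group of Lie type of exponent at most $X$ over a field of order $q$ and characteristic $s$. The product of the vertices of $\AD(S)$ divides the exponent of $S$, so the rank of $S$ is $O(\log X)$ by Lemma~\ref{l:atoms}. Moreover, $S$ has a section $L_2(q)$ or $Sz(q)$, whence $X\geqslant s(q^2-1)/4$. This leaves $O(X^{1/3})$ prime values of $q$ and $O(X^{1/4})$ other values.
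\end{proof}

From now on we fix a nonabelian simple group $L$ of exponent $e$ and put $\pi=\pi(L)$. By Lemma~\ref{l:count}, there is a number $B_0$ exceeding $|\Aut T|$ for every nonabelian simple group $T$ whose exponent divides $e$.

\begin{defin}
A prime $p=2n+1>3$ is \emph{admissible} if

(A1) $n$ is squarefree, and its prime divisors exceed $B_0$ and are not Fermat primes;

(A2) the exponent of a nonabelian simple group divides $enp$ only if it divides $e$.
\end{defin}

For such $p$ the number $n$ is odd. So $p\equiv3\pmod4$, and $p$ is not a Fermat prime either.

\begin{lemma}\label{l:density}
The admissible primes have positive lower density.
\end{lemma}

\begin{proof}
The implied constants below may depend on $L$. Let $\mathcal D$ consist of the squares of primes, the Fermat primes, and the numbers $\exp S/(\exp S,e)$ for nonabelian simple groups $S$. By Lemma~\ref{l:count}, the set $\mathcal D$ has $O(X^{1/2})$ members up to $X$.

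Fix $B\geqslant B_0$, and consider the primes $p=2n+1>3$ such that $n$ has no prime divisor up to $B$. By the theorems of Dirichlet and Mertens, their density is
$$\frac12\prod_{2<\ell\leqslant B}\Bigl(1-\frac1{\ell-1}\Bigr)\geqslant\frac c{\log B},$$
where $\ell$ runs over primes and $c>0$ is absolute. If such a prime $p\leqslant X$ is not admissible, then either $p$ divides the order of a nonabelian simple group of exponent at most $eX^2$, or $p\equiv1\pmod d$ for some $d\in\mathcal D$ with $d>B$.

By Lemma~\ref{l:count}, the first possibility accounts for $O(X^{2/3}\log^2X)$ primes. In the second, the moduli $d>X^{1/2}$ account for at most $\sum X/d=O(X^{3/4})$ primes. By the Brun--Titchmarsh inequality \cite[Chapter 6]{IK}, the remaining moduli account for at most
$$\sum_{d\in\mathcal D,\ d>B}\frac{4X}{\varphi(d)\log X}=O\Bigl(\frac{X}{B^{1/3}\log X}\Bigr)$$
primes. It remains to take $B$ large.
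\end{proof}

\begin{lemma}\label{l:spectrum}
Let $p=2n+1$ be admissible and $G=L\wr F_p$. Consider the elements of $G$ whose image in $F_p$ has order $d$. Their orders are the numbers $dw$, where $w$ runs over $\omega(L)$ if $d=p$, over $\omega(L^3)$ if $d=n$, and over all divisors of $e$ if $d$ is a proper divisor of $n$.
\end{lemma}

\begin{proof}
The elements lying over a permutation with cycle lengths $c_1,\dots,c_s$ have orders $[c_1w_1,\dots,c_sw_s]$, where $w_i\in\omega(L)$ are arbitrary. In $F_p$ the cycle lengths are coprime to $e$, so these orders form the set $d\,\omega(L^s)$. We have $s=1$ for $d=p$, and $s=2n/d+1$ for $d\mid n$. If $d$ is a proper divisor of $n$, then $s>B_0>|\pi|$, and hence $e\in\omega(L^s)$.
\end{proof}

\section{Groups isospectral to the wreath product}

In this section $L$ is recognizable, $t(L)\geqslant11$, the prime $p=2n+1$ is admissible, and $H$ is a group isospectral to $G=L\wr F_p$. By Lemma~\ref{l:atoms}, we may fix a coclique $\rho$ of size $11$ in $\GK(L)$. The exponent of $H$ is $enp$. For $r\in\pi(n)$ and distinct $\ell_1,\dots,\ell_4\in\rho$, Lemma~\ref{l:spectrum} gives
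\begin{equation}\label{eq:orders}
en/r\in\omega(H),\quad pr\notin\omega(H),\quad p\ell_1\ell_2\notin\omega(H),\quad n\ell_1\ell_2\ell_3\ell_4\notin\omega(H).
\end{equation}

By (A2), every nonabelian composition factor $T$ of $H$ is a $\pi$-group, and $|\Aut T|$ is coprime to $np$. Hence $H$ is $\pi$-separable and is $r$-solvable for all $r\in\pi(np)$. Put $K=O_{p'}(H)$, and let $P$ be a Sylow $p$-subgroup of $H$. By Lemma~\ref{l:HH}(2), the subgroup $KP$ is normal in $H$, and $X=H/KP$ acts faithfully on the Frattini quotient $W$ of $KP/K$. Note that $p|u|\in\omega(H)$ whenever $u\in X$ fixes a nonzero vector of $W$.

The following lemma is the main step of the proof.

\begin{lemma}\label{l:cyclic}
The group $P$ has order $p$.
\end{lemma}

\begin{proof}
Suppose not. Since $P$ has exponent $p$, it contains an elementary abelian subgroup $A$ of order $p^2$.

\emph{Step 1. The group $K$ is a $\pi$-group, and $X$ has a normal cyclic subgroup $Z$ of order $n$.}

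Let $r\in\pi(n)$. If $r$ divided $|K|$, then Lemma~\ref{l:coprime}(3), applied to $A$ and an $A$-invariant Sylow $r$-subgroup of $K$, would give $pr\in\omega(H)$. So $K$ is a $\pi$-group.

No element of order $r$ in $X$ fixes a nonzero vector of $W$. By Lemma~\ref{l:coprime}(3), a Sylow $r$-subgroup $R$ of $X$ has order $r$. By Lemma~\ref{l:HH}(1), it centralizes all $R$-invariant Sylow subgroups of $O_{r'}(X)$. Thus $O_{r',r}(X)=O_{r'}(X)\times R$, and $R$ is normal in $X$. Let $Z$ be the product of these subgroups $R$.

\smallskip

Fix $r\in\pi(n)$ and an element $g\in H$ of order $en/r$. For $\ell\in\rho$ let $g_\ell$ be a power of $g$ of order $\ell$. Put $\rho_1=\{\ell\in\rho\mid g_\ell\notin K\}$ and $\rho_2=\rho\setminus\rho_1$.

\emph{Step 2. The group $C_X(Z)$ has a cyclic $\rho$-subgroup $U$ whose order is divisible by all primes of $\rho_1$ except at most one.}

For $\ell\in\rho_1$, the image of $g_\ell$ in $X$ has order $\ell$. It centralizes the subgroup of order $n/r$ in $Z$, because this subgroup is generated by the image of a power of $g$. Suppose that two of these images, of orders $\ell$ and $\ell'$, act nontrivially on the subgroup $R\leqslant Z$ of order $r$. Together with $R$ they generate a Frobenius group with cyclic complement of order $\ell\ell'$. By Lemma~\ref{l:frob} the complement fixes a nonzero vector of $W$, contrary to (\ref{eq:orders}). So we let $U$ be generated by the images that centralize $R$.

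\smallskip

\emph{Step 3. All primes of $\rho_2$ except at most one divide $|K:C_K(P)|$.}

Suppose that distinct $\ell,\ell'\in\rho_2$ do not divide this index. Then $g_\ell$ is conjugate in $K$ to an element $u\in C_K(P)$. The group $C_K(u)$ is $P$-invariant and has order divisible by $\ell'$. So it has a nontrivial $P$-invariant $\ell'$-subgroup $Q$, by which we mean a group whose order is a power of the prime $\ell'$. By Lemma~\ref{l:coprime}(1), $Q$ lies in a $P$-invariant Sylow subgroup of $K$, and that subgroup is contained in $C_K(P)$. Thus $p\ell\ell'\in\omega(H)$, a contradiction.

\smallskip

Let $H_1$ be the full preimage of $U\times Z$ in $H$. Then $H_1/K$ is solvable. Let $1=K_0<\dots<K_s=K$ be part of a chief series of $H_1$, and put $V_i=K_i/K_{i-1}$. By Lemma~\ref{l:coprime}(2), the index $|K:C_K(P)|$ is the product of the numbers $d_i=|V_i:C_{V_i}(P)|$.

\emph{Step 4. Each $d_i$ is divisible by at most one prime of $\rho$.}

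We may assume that $d_i>1$ and $V_i\simeq T^j$ with $T$ nonabelian simple. An element of $P$ that normalizes a simple factor centralizes it, so $j>1$. Some nontrivial $a\in A$ has at least two orbits on the factors, since otherwise $A$ would embed in the symmetric group of degree $p$. Then $C_{V_i}(a)$ contains a copy of $T\times T$. By (\ref{eq:orders}), at most one prime of $\rho$ divides $|T|$.

\smallskip

If a prime of $\rho$ divides $d_i$, let $Q_i/K_{i-1}$ be a Sylow subgroup of $V_i$ for this prime. Otherwise put $Q_i=K_{i-1}$.

\emph{Step 5. There is a solvable subgroup $J$ such that $JK=H_1$ and, for every $i$, the group $JK_{i-1}$ contains $Q_i$ as a normal subgroup.}

We define $H_1=J_s\geqslant\dots\geqslant J_0$ so that $J_i\geqslant K_i$ and $J_i/K_i$ is solvable. Given $J_i$, the Frattini argument yields $J_i=N_{J_i}(Q_i)K_i$. Let $J_{i-1}/Q_i$ be a minimal supplement to $N_{K_i}(Q_i)/Q_i$ in $N_{J_i}(Q_i)/Q_i$. Then $J_{i-1}K_i=J_i$. By minimality, $(J_{i-1}\cap K_i)/Q_i$ lies in the Frattini subgroup of $J_{i-1}/Q_i$, so it is nilpotent. Hence $J_{i-1}/K_{i-1}$ is solvable. The subgroup $J=J_0$ satisfies $JK_i=J_i$ for all $i$, as required.

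\smallskip

A Hall $\pi'$-subgroup of $J$ has the form $P_1\rtimes\langle y\rangle$, where $P_1$ is conjugate to $P$ in $H_1$ and $|y|=n$. By (\ref{eq:orders}) it is a Frobenius group. Suppose that $\ell\in\rho$ divides $d_i$. Then $P_1$ does not centralize the Sylow $\ell$-subgroup $Q_i/K_{i-1}$ of $V_i$. By Lemma~\ref{l:frob}, the element $y$ centralizes a nontrivial element of this subgroup, which is a section of the $\pi$-group $J\cap K$. Hence $\ell$ divides $|C_J(y)|$.

Furthermore, $J/(J\cap K)\simeq H_1/K$ is a split extension of $KP/K$ by $U\times Z$, and the image of $y$ generates a conjugate of $Z$. By Lemma~\ref{l:coprime}(2), $|U|$ divides $|C_J(y)|$.

By Steps 2--4, the order of the solvable group $C_J(y)$ is therefore divisible by at least nine primes of $\rho$. Lemma~\ref{l:Keller}, applied to its Hall $\rho$-subgroup, gives $n\ell_1\ell_2\ell_3\ell_4\in\omega(H)$ for distinct $\ell_i\in\rho$. This contradicts (\ref{eq:orders}).
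\end{proof}

Write $P=\langle x\rangle$. Now $H/K$ is a subgroup of the affine group $AGL_1(p)$ containing its translation subgroup. Let $N$ be the solvable radical of $K$, and put $\overline K=K/N$.

\begin{lemma}\label{l:socle}
We have $C_K(x)\simeq L$ and $C_N(x)=1$, and $N$ is nilpotent. The socle of $\overline K$ is isomorphic to $L^p$, and $x$ permutes its simple factors cyclically.
\end{lemma}

\begin{proof}
Since $xK$ is self-centralizing in $H/K$, we have $C_H(x)=\langle x\rangle\times C_K(x)$. All subgroups of order $p$ in $H$ are conjugate, so Lemma~\ref{l:spectrum} gives $\omega(C_K(x))=\omega(L)$. As $L$ is recognizable, $C_K(x)\simeq L$. Hence $C_N(x)=1$, the group $N$ is nilpotent by Lemma~\ref{l:coprime}(4), and $C_{\overline K}(x)\simeq L$.

Let $S$ be the socle of $\overline K$. Each orbit of $\langle x\rangle$ on the simple factors of $S$ contributes to $C_S(x)$ one direct factor, isomorphic to a member of the orbit. Since $C_S(x)$ is normal in $C_{\overline K}(x)$, there is only one orbit, and $S\simeq L$ or $S\simeq L^p$.

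Suppose that $S\simeq L$. Then $x$ centralizes $S$, so $[\overline K,x]\leqslant C_{\overline K}(S)=1$ and $\overline K\simeq L$. For distinct odd $\ell,\ell'\in\rho$, the group $H$ has an element of order $\ell\ell'$. It lies in $K$, because $|H:K|$ divides $2np$. As $\ell\ell'\notin\omega(L)$, one of $\ell,\ell'$ divides $|N|$. Thus $|N|$ is divisible by four distinct primes $\ell_1,\dots,\ell_4\in\rho$.

Let $V_i\leqslant Z(N)$ be a minimal normal $\ell_i$-subgroup of $H$, and let $y\in H$ have order $n$. The element $yN$ lies in a Hall $\pi'$-subgroup of $H/N$, which embeds in $AGL_1(p)$. Its subgroup of order $p$ acts on $V_i$ without nontrivial fixed points. So $C_{V_i}(y)\neq1$ for every $i$, by Lemma~\ref{l:frob} or because $y\in N$. Hence $n\ell_1\ell_2\ell_3\ell_4\in\omega(H)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:radical}
Every prime divisor of $|N|$ divides $v(L)$.
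\end{lemma}

\begin{proof}
Let $\ell\in\pi(N)$, and let $V\leqslant Z(N)$ be a minimal normal $\ell$-subgroup of $H$. We first show that $E=K/C_K(V)$ is trivial.

Since $C_V(x)=1$, Lemma~\ref{l:HH}(1) shows that $x$ centralizes the $x$-invariant Sylow subgroups of $E$ for all primes other than $\ell$. Hence $E=C_E(x)Q$ for an $x$-invariant Sylow $\ell$-subgroup $Q$. So $[E,x]=[Q,x]$ is a normal $\ell$-subgroup of $E$. By Clifford's theorem $V$ is a faithful completely reducible $E$-module, whence $[E,x]=1$.

Thus $E$ is a quotient of $\overline K/[\overline K,x]$. By Lemma~\ref{l:socle}, the subgroup $[\overline K,x]$ contains the socle of $\overline K$, and the socle contains $C_{\overline K}(x)$. By Lemma~\ref{l:coprime}(2), this quotient is trivial.

Therefore $V$ is a module for $H/K$. Every nontrivial $p'$-element of $H/K$ lies in a Frobenius complement. By Lemma~\ref{l:frob}, every $p'$-element of $H$ has a nontrivial fixed point in $V$. In other words, if $w\in\omega(H)$ is coprime to $p\ell$, then $\ell w\in\omega(H)$.

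If $\ell\in\pi(n)$, take $w=en/\ell$. We obtain $en\in\omega(H)$, contrary to (\ref{eq:orders}). So $\ell\in\pi$. If $\ell\nmid v(L)$, then Lemma~\ref{l:v} provides $w_0\in\omega(L^3)$ with $\ell\nmid w_0$ and $\ell w_0\notin\omega(L^3)$. Now $w=nw_0$ contradicts Lemma~\ref{l:spectrum}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
By Lemma~\ref{l:density}, it suffices to prove (1)--(3) for every admissible prime $p=2n+1$. We keep the notation of Section~4.

(1) Let $S\simeq L^p$ be the socle of $\overline K$. The centralizer of $S$ in $H/N$ meets $\overline K$ trivially, so it embeds in $H/K$ as a normal subgroup. Every nontrivial normal subgroup of $H/K$ has order divisible by $p$, while $x$ does not centralize $S$. Hence this centralizer is trivial. So $S$ is the socle of $H/N$, and $N$ is the solvable radical of $H$. The remaining claims are in Lemmas~\ref{l:socle} and~\ref{l:radical}.

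(2) Let $\ell$ divide $v(L)$. Consider the vectors with zero coordinate sum in the permutation module for $F_p$ over the field of order $\ell$. Let $V$ be a direct sum of any number of copies of this module, with $L^p$ acting trivially. We claim that $V\rtimes G$ is isospectral to $G$.

Let $u\in V$, and let $g\in G$ have image of order $d$ in $F_p$. Then $(ug)^d=u'g^d$, where $u'\in V$ is fixed by $g$ and $g^d\in L^p$. So $|ug|=d\,[\,|u'|,|g^d|\,]$. If $d=p$, then $u'$ is trivial. If $d=n$, then $|g^d|$ divides a member of $\mu(L^3)$, and so does $\ell$. In the other cases $[\ell,|g^d|]$ divides $e$. By Lemma~\ref{l:spectrum}, we always have $|ug|\in\omega(G)$.

(3) Assume $(*)$. By (1), we have $N=1$ and $L^p\leqslant H\leqslant\Aut L\wr S_p$. The normal $p'$-subgroup $K$ acts trivially on the set of simple factors, so $K\leqslant(\Aut L)^p$. In particular, $|K|$ is coprime to $np$. Hence $H/K$ acts on the factors as $F_p$ or as $AGL_1(p)$.

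A Hall $\pi'$-subgroup of $H$ is therefore a complement to $(\Aut L)^p$ in $\Aut L\wr F_p$. By the Schur--Zassenhaus theorem we may assume that it is $F_p$ itself. Thus $G\leqslant H$, and we may take $x\in F_p$. Let $y\in F_p$ have order $n$.

Suppose that $K\neq L^p$. Since $C_K(x)\simeq L$ lies in $L^p$, the element $x$ has no nontrivial fixed points in $K/L^p$. By Lemma~\ref{l:frob}, the element $y$ has such fixed points. As $y$ has three cycles, the group $Y=C_K(y)$ satisfies $L^3<Y\leqslant(\Aut L)^3$. But $n\,\omega(Y)\subseteq\omega(H)$, so $\omega(Y)=\omega(L^3)$ by Lemma~\ref{l:spectrum}. This contradicts $(*)$. Hence $K=L^p$.

Finally, suppose that $H/K=AGL_1(p)$. Take $h\in H$ such that $hK$ is an involution. It interchanges two simple factors $L_1$ and $L_2$ of $K$. For $a\in L_1$, we have $(ah)^2=a\cdot hah^{-1}\cdot h^2$ with $hah^{-1}\in L_2$. So the projection of $(ah)^2$ to $L_1$ runs over all of $L_1$ as $a$ does. Choose $a$ so that the order of this projection is the $2$-part $e_2$ of $e$. Then $2e_2$ divides $|ah|$, although it does not divide $enp$. This contradiction shows that $H=G$.
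\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The Monster, the groups $E_8(s)$, the groups $A_m$ with $m>10$, and the groups $S_{2m}(q)$ with $q$ even and $m\geqslant5$ are recognizable; see \cite{Survey}. If $L=L_{2^l}(2)$ with $l\geqslant6$, then $L^3$ is recognizable \cite{Gor}, and hence so is $L$. By \cite{VV} and Lemma~\ref{l:atoms}, all groups in the theorem satisfy $t(L)\geqslant11$ when $m_0$ is large enough. In view of Theorem~\ref{t:structure}(3), it remains to verify $(*)$.

The Monster and the groups $E_8(s)$ have no outer automorphisms, and their prime graphs have at least four connected components \cite[Table 1]{CM}. So every vertex of $\AD(L)$ lies in a coclique of size $4$, and Lemma~\ref{l:v} applies. For $L=L_{2^l}(2)$, both parts of $(*)$ follow from the recognizability of $L^3$, since the direct product of $L^3$ and a group of prime order dividing $v(L)$ would be isospectral to $L^3$. The alternating and symplectic groups are covered by Lemmas~\ref{l:alt} and~\ref{l:symp}.
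\end{proof}

\end{document}
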